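# The genus two SU(2) character variety is ℂP³: a closed formula and a symplectic homeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for a homeomorphism from the $SU(2)$ character variety of the genus two surface to $\mathbb{CP}^3$. It is the top eigenline of a $4\times4$ Hermitian matrix that is linear in fifteen traces. We then construct a homeomorphism that carries the Atiyah–Bott–Goldman form to the Fubini–Study form on the whole irreducible locus, and the Herald–Kirk decomposition to the standard decomposition of $\mathbb{CP}^3$. Both constructions extend to genus three, and the formula extends to every genus.

## 1. Introduction

Let $\chi_g=\mathrm{Hom}(\pi_1\Sigma_g,SU(2))/SU(2)$, where $\Sigma_g$ is the closed oriented surface of genus $g\ge2$. The irreducible locus $\chi_g^*$ carries the Atiyah–Bott–Goldman form $\omega_{ABG}$. Let $C$ be a curve separating $\Sigma_2$ into two punctured tori, and put
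$$\kappa(\rho)=\tfrac12\operatorname{tr}\rho(C),\qquad \kappa_0([z])=1-2\,\frac{|\sum z_i^2|^2}{|z|^4}\quad([z]\in\mathbb{CP}^3).$$
The function $\kappa_0$ is Morse–Bott. Its only critical sets are $\mathbb{RP}^3$ and the quadric $\sum z_i^2=0$ [HK, §7.1].

### Previously known results

* Narasimhan and Ramanan [NR], using the Narasimhan–Seshadri theorem [NS], proved that $\chi_2$ is homeomorphic to $\mathbb{CP}^3$. Their map is smooth on $\chi_2^*$ but is defined transcendentally. Choi [Ch] gave a topological proof. Huebschmann [Hu] described the singularities of the Poisson structure along the abelian locus.
* Herald and Kirk [HK, Theorems A and B] proved that $\{\kappa\le0\}\cong\mathbb{RP}^3\times D^3$ is a tubular neighbourhood of $\{\kappa=-1\}$. They also proved that $\{\kappa\ge0\}$ is homeomorphic to a tubular neighbourhood of the quadric, by a map that is a diffeomorphism on $\{0\le\kappa\le\frac12\}$. They deduce $\chi_2\cong\mathbb{CP}^3$. Their homeomorphism comes from existence theorems of Siebenmann and Wall.
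* Ho, Jeffrey, Nguyen and Xia [HJNX] sought a symplectic proof. They identified a dense open proper subset of $\chi_2^*$ symplectically with the free locus of the torus action on $\mathbb{CP}^3$. That identification cannot extend to a homeomorphism, because their moment map has 3-balls as fibres over the vertices.
* For a hyperelliptic curve with involution $\iota$, Desale and Ramanan [DR] (see also [Ra]) embedded the holomorphic counterpart of $\chi_g/\iota$ in $SO(2g+2)/U(g+1)$.

### New results

Put $m=g+1$ and $n=2m$, and realize $\Sigma_g$ as the curve $y^2=1-z^n$. The segments from $0$ to the $n$-th roots of unity, in cyclic order, lift to edges $e_1,\dots,e_n$ running from $(0,1)$ to $(0,-1)$. Let $A(\rho)$ be the real skew-symmetric matrix with
$$A_{jk}=\tfrac12\operatorname{tr}\rho(e_je_k^{-1})\qquad(j<k).$$
For $g=2$ we take $C$ to be the boundary of a regular neighbourhood of $e_1\cup e_2\cup e_3$.

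**Theorem 1 (closed formula).** *Let $g=2$ and $(f_1,f_2,f_3)=(\mathbf i,\mathbf j,\mathbf k)$. Put*
$$u_-=A_{23}\mathbf i-A_{13}\mathbf j+A_{12}\mathbf k,\qquad u_+=A_{56}\mathbf i-A_{46}\mathbf j+A_{45}\mathbf k,$$
*and define a Hermitian operator on $\mathbb C^4=\mathbb H\otimes_{\mathbb R}\mathbb C$ by*
$$H(A)\,q=\sqrt{-1}\,(u_-q-qu_+)+\sum_{a,b=1}^3A_{a,3+b}\,f_a\,q\,f_b .$$
*The largest eigenvalue of $H(A(\rho))$ is simple, and its eigenline defines a homeomorphism $\chi_2\to\mathbb{CP}^3$. This map is semialgebraic and is bi-Lipschitz for the distance $|A(\rho)-A(\rho')|$. It restricts to a real-analytic diffeomorphism of $\chi_2^*$ onto an open set, and it maps $\{\kappa=-1\}$ onto $\mathbb{RP}^3$.*

**Theorem 2 (symplectic homeomorphism).** *Fix $0<c<1$. There is a homeomorphism $\Psi:\chi_2\to\mathbb{CP}^3$ with the following properties.*

1. *It maps $\chi_2^*$ diffeomorphically onto an open set, and $\Psi^*\omega_{FS}$ is a positive constant multiple of $\omega_{ABG}$.*
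2. *It maps $\{\kappa=-1\}$ onto $\mathbb{RP}^3$, the set $\{\kappa\le0\}$ onto $\{\kappa_0\le-\frac12\}$, and $\{\kappa\ge0\}$ onto $\{\kappa_0\ge-\frac12\}$.*
3. *On $\{|\kappa|\le c\}$ one has $\kappa=-\cos\big(\pi\sqrt{(1+\kappa_0\circ\Psi)/2}\,\big)$.*

Thus Theorems A and B of [HK] are realized by a single map that is smooth and symplectic at every irreducible point. In particular, Lagrangian immersions into $\chi_2^*$, such as those of [HK, §9], become Lagrangian immersions into the standard $\mathbb{CP}^3$.

For higher genus, let $\mathcal J_m=SO(2m)/U(m)$ be the space of orthogonal skew matrices with Pfaffian $1$. Let $\Phi(A)=A(A^TA)^{-1/2}$ be the orthogonal factor in the polar decomposition of $A$.

**Theorem 3 (every genus).** *The map $\rho\mapsto\Phi(A(\rho))$ is a semialgebraic bi-Lipschitz embedding $\chi_g/\iota\to\mathcal J_{g+1}$. For $g=3$ it is onto the six-dimensional complex quadric $\mathcal J_4$. There is also a homeomorphism $\chi_3/\iota\to\mathcal J_4$ which, away from the fixed points of $\iota$, is a diffeomorphism taking $\omega_{ABG}$ to an invariant symplectic form.*

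To my knowledge the formula and the symplectic statements are new. I do not claim that $\Phi$ itself is symplectic, or that either map sends the abelian locus to a complex quartic.

**Sources of ideas.** The description of $\chi_g$ by points on $S^3$ and triangular matrices is due to Fan and Whang [FW]. The Poisson geometry of triangular matrices and its relation to Goldman's bracket are developed in [Ug, Bo, CM]. The 2-form of §4 is modelled on [AMM]. The deformation in §5 was suggested in part by [Ar], and the coordinates of §6 by [DL]. What is needed from these sources is proved below. The proofs do not use [NS] or [NR].

## 2. Gram matrices

Throughout, $n=2m\ge6$ and $|\cdot|$ is the Frobenius norm. For a real skew matrix $A$, let $G=G(A)$ be the symmetric matrix with $G_{jj}=1$ and $G_{jk}=A_{jk}$ for $j<k$. The map $A\mapsto S=A+G$ identifies skew matrices with the group $\mathcal U$ of upper triangular matrices with unit diagonal. Put
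$$\mathcal E=\{A:G(A)\succeq0\},\qquad M=\{A\in\mathcal E:\operatorname{Pf}A=1\}.$$
The set $\mathcal E$ is compact and convex, with $0$ in its interior.

If $A$ is skew and invertible and $G$ is any positive semidefinite matrix, then
$$\det(A+G)=\det A\cdot\det(1+G^{1/2}A^{-1}G^{1/2})\ge\det A>0. \tag{1}$$
Indeed $G^{1/2}A^{-1}G^{1/2}$ is skew, and equality holds exactly when it vanishes. Since $\det S=1$, we obtain $\det A\le1$ on $\mathcal E$, and
$$M=\{A\in\mathcal E:\operatorname{Pf}A>0,\ GA^{-1}G=0\}. \tag{2}$$
On $M$ the image of $G$ is isotropic for $A^{-1}$, so $\operatorname{rank}G\le m$. Let $M^\circ\subset M$ be the set where the rank is $m$.

Let $\chi_2^\circ=\chi_2^*$, and let $\chi_3^\circ$ be the set of points of $\chi_3$ not fixed by $\iota$.

**Lemma 4.** *The map $\rho\mapsto A(\rho)$ induces a homeomorphism $\chi_g/\iota\to\{A\in M:\operatorname{rank}G\le4\}$. It gives $\chi_2\cong M$ for $m=3$ and $\chi_3/\iota\cong M$ for $m=4$. In these two cases $\chi_g^\circ$ is the preimage of $M^\circ$, and the map is a real-analytic immersion there. For $g=2$,*
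$$\kappa=1-2\det G_{\{1,2,3\}}, \tag{3}$$
*where the subscript denotes a principal submatrix.*

*Proof.* The complement of the edges consists of two discs. Hence $\chi_g$ is the space of unit quaternions $x_1,\dots,x_n$, the holonomies along the edges, for which
$$w_1=x_1\bar x_2\cdots\bar x_n\quad\text{and}\quad w_2=\bar x_1x_2\cdots x_n$$
both equal $1$, modulo gauge transformations at the two vertices. The gauge group acts as $SO(4)$, and $G$ is the Gram matrix of the $x_j$.

The matrices $\hat x=\begin{pmatrix}0&x\\ \bar x&0\end{pmatrix}$ satisfy $\hat x\hat y+\hat y\hat x=2\langle x,y\rangle$. Moving $\hat x_1$ through the product shows that $\frac12\operatorname{Re}\operatorname{tr}(\hat x_1\cdots\hat x_n)$ obeys the first-row expansion of the Pfaffian. This gives Wick's formula
$$\operatorname{Pf}A=\tfrac12(\operatorname{Re}w_1+\operatorname{Re}w_2).$$
So the two relations together are equivalent to $\operatorname{Pf}A=1$.

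The involution $\iota$ acts by $x_j\mapsto\bar x_j$, which lies in $O(4)\setminus SO(4)$. Gram matrices classify $O(4)$-orbits, so the first claim follows by compactness. A point is fixed by $\iota$ exactly when $\operatorname{rank}G\le3$, and this always holds when $m=3$. Normalizing $x_2=1$ shows that $\rho$ is abelian exactly when $\operatorname{rank}G\le2$.

Tuples of a fixed rank form a manifold. It fibres over the manifold of positive semidefinite matrices of that rank, with the $O(4)$-orbits as fibres. This gives the immersion statement.

Finally, $\rho(C)=x_1\bar x_2x_3\bar x_1x_2\bar x_3$. When $x_2=1$, its real part is $1-2|\operatorname{Im}x_1\times\operatorname{Im}x_3|^2$, which is (3). ∎

## 3. The closed formula

**Proposition 5.** *The map $\Phi:M\to\mathcal J_m$ is a bi-Lipschitz homeomorphism.*

*Proof.* Fix $J\in\mathcal J_m$, and let $V_J$ be the space of skew matrices commuting with $J$. The fibre
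$$\Phi^{-1}(J)=\{JP:P\succ0,\ PJ=JP\}$$
is an open convex cone in $V_J$. Split a skew matrix as $D=D'+D''$, where $D'$ commutes and $D''$ anticommutes with $J$. For $A=JP$, expansion gives
$$\operatorname{tr}\big((A^{-1}D)^2\big)=|P^{-1/2}D'P^{-1/2}|^2-|P^{-1/2}D''P^{-1/2}|^2. \tag{4}$$
The cross terms vanish because a matrix anticommuting with $J$ has trace zero.

*Injectivity.* By (4), $\log\det$ is strictly concave on $\Phi^{-1}(J)$. The midpoint of two distinct points of $M\cap\Phi^{-1}(J)$ would therefore lie in $\mathcal E$ and have determinant greater than $1$. This is impossible.

*Surjectivity.* The set $\mathcal E\cap\Phi^{-1}(J)$ is nonempty and bounded, and $\det$ vanishes on the boundary of the cone. So $\log\det$ attains its maximum on this set at some $A=JP$. We show that $A\in M$.

By convexity, $A$ maximizes the linear function $D\mapsto\operatorname{tr}(A^{-1}D)$ on $\mathcal E\cap V_J$. This semidefinite program is strictly feasible, because $G(0)=1$. Strong duality [VB] therefore gives $\Lambda\succeq0$ such that, with $G=G(A)$,
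$$\Lambda G=0,\qquad \operatorname{tr}(A^{-1}D)+\operatorname{tr}\big(\Lambda(G(D)-1)\big)=0\quad(D\in V_J).$$
Taking $D=A$ gives $\operatorname{tr}\Lambda=n$. Let $B$ be the skew matrix with $B_{jk}=\Lambda_{jk}$ for $j<k$. Then $\operatorname{tr}(\Lambda(G(D)-1))=-\operatorname{tr}(BD)$, so $B'=A^{-1}$.

The matrix
$$(G+A)(\Lambda+B)=GB+A\Lambda+AB$$
is upper triangular with diagonal entries $\Lambda_{jj}$. Take the trace of its square. The cross terms vanish, because $\Lambda G=0$ and the matrices $BAB$ and $ABA$ are skew. Using Cauchy–Schwarz, and (4) with $A^{-1}$ in place of $A$, we get
$$n\le\sum_j\Lambda_{jj}^2=-|G^{1/2}BG^{1/2}|^2-|\Lambda^{1/2}A\Lambda^{1/2}|^2+n-|P^{1/2}B''P^{1/2}|^2 .$$
Hence $B''=0$ and $GBG=0$. Thus $GA^{-1}G=0$, and $A\in M$ by (2).

*Lipschitz bounds.* The map $\Phi$ is analytic near the compact set $M$, so it is Lipschitz on $M$. For the lower bound, injectivity and compactness reduce us to nearby points $A,A_1\in M$. Let $J,J_1$ be their images and put $D=(A_1-A)/2$.

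The midpoint $\bar A$ lies in $\mathcal E$, so $0<\det\bar A\le1=\det(\bar A\pm D)$. Therefore
$$0\le\log\det\big(1-(\bar A^{-1}D)^2\big)=-\operatorname{tr}\big((A^{-1}D)^2\big)+O(|D|^3).$$
By (4), $|D|=O(|D''|)$, uniformly on $M$. Also $4JD''=[J,A_1]=[J-J_1,A_1]$. So $|D|=O(|J-J_1|)$. ∎

Lemma 4 and Proposition 5 prove the first two assertions of Theorem 3.

**Proof of Theorem 1.** Write $H(A)=\sum_{j<k}A_{jk}H_{jk}$ and put $\Gamma_{jk}=-\Gamma_{kj}=\sqrt{-1}\,H_{jk}$. Quaternion multiplication gives, for distinct $j,k,l$,
$$\Gamma_{jk}^2=-1,\qquad \Gamma_{jk}\Gamma_{kl}=\Gamma_{jl},\qquad H_{12}H_{34}H_{56}=1 .$$
So the $\Gamma_{jk}$ define a half-spin representation, and $H$ is equivariant for $\mathrm{Spin}(6)=SU(4)$.

If $\operatorname{Pf}A>0$, we may conjugate $A$ by $SO(6)$ so that its only nonzero entries above the diagonal are $A_{12},A_{34},A_{56}>0$. The eigenvalues of $H(A)$ are then $\pm A_{12}\pm A_{34}\pm A_{56}$, with an even number of minus signs. The largest is simple. If $\Pi$ is the orthogonal projection onto its eigenline, then $H(\Phi(A))=4\Pi-1$.

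Hence the top eigenline gives an equivariant diffeomorphism $\mathcal J_3\cong\mathbb{CP}^3$, and under it the map of Theorem 1 becomes $\Phi$. Now apply Lemma 4 and Proposition 5. The lower Lipschitz bound makes the differential injective on $\chi_2^*$, and the dimensions agree.

Suppose $J\in\mathcal J_3$ corresponds to the unit vector $z=p+\sqrt{-1}\,q$. Then $J_{jk}=\frac14\operatorname{tr}(H_{jk}H(J))=\langle H_{jk}z,z\rangle$, so
$$J_{12}^2+J_{13}^2+J_{23}^2=4\big(|p|^2|q|^2-\langle p,q\rangle^2\big)=\tfrac12(1+\kappa_0). \tag{5}$$
If $\kappa=-1$, then $u_-=0$ by (3) and Hadamard's inequality. Also $u_+=0$, since $C$ bounds a neighbourhood of $e_4\cup e_5\cup e_6$ as well. Thus $H$ is real, and so is its top eigenline.

Conversely, by (5) a point of $\mathbb{RP}^3$ is a matrix $J=\begin{pmatrix}0&B\\-B^T&0\end{pmatrix}$ with $B\in O(3)$. This matrix lies in $M$, is fixed by $\Phi$, and has $\kappa=-1$. ∎

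## 4. The symplectic form in matrix terms

Let $\mathfrak b$ and $\mathfrak n$ be the upper and strictly upper triangular matrices, and let $\langle\xi,\xi'\rangle=\operatorname{tr}\xi\xi'$. For invertible $S$, the map $\sigma\xi=S^{-1}\xi^TS$ preserves this pairing.

The tangent vectors at $S$ to the congruence orbit $\{Y^TSY:Y\in GL_n^+\}$ are $\xi^TS+S\xi=Su$, where $u=\xi+\sigma\xi$. Define
$$\varpi(Su,Su')=\langle\sigma\xi,\xi'\rangle-\langle\xi,\sigma\xi'\rangle=\langle u,\xi'-\sigma\xi'\rangle. \tag{6}$$
The first expression is skew, and the second depends on $\xi$ only through $u$. So $\varpi$ is a well-defined 2-form on the orbit. If $u,u'\in\mathfrak n$, then $\langle u,u'\rangle=0$ and (6) equals $2\langle u,\xi'\rangle$.

**Lemma 6.** *Let $S\in\mathcal U$.*

(a) *The congruence orbit is transverse to $\mathcal U$ at $S$.*

(b) *If $u\in\mathfrak n$ is orthogonal to every $\xi$ with $\xi+\sigma\xi\in\mathfrak n$, then $u=0$.*

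*Proof.* (a) Suppose $\xi\in\mathfrak b$ and $\xi+\sigma\xi\in\mathfrak n$. Then $\xi^T=S(\sigma\xi)S^{-1}\in\mathfrak b$, so $\xi$ is diagonal. The diagonal of $\xi+\sigma\xi$ is $2\xi$, so $\xi=0$. Thus $1+\sigma:\mathfrak b\to\mathfrak{gl}_n/\mathfrak n$ is injective, and hence bijective.

(b) Since $\mathfrak n^\perp=\mathfrak b$, we have $u=y+\sigma^{-1}y$ for some $y\in\mathfrak b$. The matrix $\sigma^{-1}y=(SyS^{-1})^T$ is lower triangular and equals $u-y\in\mathfrak b$. So it is the diagonal part of $y$. As $u$ has zero diagonal, $\sigma^{-1}y=0$, and so $u=0$. ∎

Call the intersection of an orbit with $\mathcal U$ a *leaf*. By Lemma 6, leaves are manifolds on which $\varpi$ is nondegenerate.

Put $W(Y)=\frac13\operatorname{tr}(Y^{-1}dY)^3$. The Maurer–Cartan equation gives the Polyakov–Wiegmann identity
$$W(Y_1Y_2)=W(Y_1)+W(Y_2)-d\operatorname{tr}(Y_1^{-1}dY_1\wedge dY_2\,Y_2^{-1}).$$
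Also $W(Y^T)=-W(Y)$. With $\eta=dY\,Y^{-1}$, it follows that
$$W(Y^TRY)=W(R)-d\operatorname{tr}\big(R^{-1}dR\wedge\eta+\eta^T\wedge dR\,R^{-1}+\eta^T\wedge R\eta R^{-1}\big). \tag{7}$$
For constant $R$, the form $\operatorname{tr}(\eta^T\wedge R\eta R^{-1})$ is the pullback of $\varpi$ by $Y\mapsto Y^TRY$. Since $W$ vanishes on $\mathcal U$, the form $\varpi$ is closed on each leaf, and so is symplectic.

Fix $J_0\in\mathcal J_m$, and let $Sp$ and $U(m)$ be its symplectic and unitary groups. The set $M^\circ$ is a leaf. Indeed, by (2) it consists of the matrices $X^T(J_0+F)X\in\mathcal U$ with $\det X>0$ for which $F\succeq0$ has Lagrangian image, and $Sp$ acts transitively on such $F$.

We define Hamiltonian vector fields by $\omega(\cdot,\operatorname{ham}f)=df$. Let $I$ be a set of consecutive indices. Suppose $\zeta$ is supported in $I\times I$ and satisfies $\zeta^TS_I+S_I\zeta=0$. Block multiplication shows that $v_\zeta=\zeta^TS+S\zeta$ lies in $\mathfrak n$, so it is tangent to the leaf. It also shows that
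$$\varpi(\delta S,v_\zeta)=2\operatorname{tr}(S_I^{-1}\,\delta S_I\,\zeta) \tag{8}$$
for every $\delta S$ tangent to the leaf.

**Lemma 7.** *For $g=2,3$, the pullback of $\varpi$ to $\chi_g^\circ$ is a nonzero constant multiple of $\omega_{ABG}$.*

*Proof.* The map $\chi_g^\circ\to M^\circ$ is an immersion between manifolds of dimension $m(m-1)$, so the pullback is symplectic.

Take $I=\{j,j+1\}$, $f=A_{j,j+1}$ and $\zeta=\begin{pmatrix}-f&-1\\1&f\end{pmatrix}$. Then (8) gives $v_\zeta=4\operatorname{ham}f$. In terms of holonomies, $v_\zeta$ is the vector field
$$D_j:\qquad \dot x_j=x_{j+1}-fx_j,\qquad \dot x_{j+1}=fx_{j+1}-x_j,$$
with the other $x_k$ fixed. That is, it multiplies $x_j$ and $x_{j+1}$ on the left by $\operatorname{Im}(x_{j+1}\bar x_j)$.

By Goldman's theorem [Go], the $\omega_{ABG}$-Hamiltonian field of the trace of a simple closed curve is, up to a universal constant, the infinitesimal twist along that curve by the imaginary part of its holonomy. A push-off of $e_je_{j+1}^{-1}$ crosses each of the other edges once, near the initial vertex and in the same direction. After a gauge transformation at that vertex, the twist is therefore a constant multiple of $D_j$. The constant is independent of $j$ by rotational symmetry.

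Rescale $\omega_{ABG}$ so that the two Hamiltonian fields of each $A_{j,j+1}$ agree. The functions whose two Hamiltonian fields agree are closed under sums, products and Poisson brackets. Since
$$D_jA_{ij}=A_{i,j+1}-A_{ij}A_{j,j+1}\qquad(i<j),$$
they include every $A_{ij}$, by induction. The $dA_{ij}$ span the cotangent spaces, so the two forms agree. ∎

## 5. A family of leaves starting at $\mathcal J_m$

Our goal in §§5–6 is the following statement.

**Proposition 8.** *There is a homeomorphism $M\to\mathcal J_m$ that restricts to a symplectic embedding of $(M^\circ,\varpi/\pi)$ into $(\mathcal J_m,\omega_{\mathcal J})$, where $\omega_{\mathcal J}$ is an invariant symplectic form.*

For $0\le\varphi<\pi/2$, put $\theta=\pi/2-\varphi$ and
$$N_\varphi=U(m)\backslash\{Y\in GL_n^+:\ S=Y^Te^{\varphi J_0}Y\in\mathcal U\}.$$
Here $A=\sin\varphi\,Y^TJ_0Y$ and $G=\cos\varphi\,Y^TY$. We have $\det Y=1$ and $|Y|^2\cos\varphi=n$. With Lemma 6(a), this shows that the $N_\varphi$ form a smooth proper family.

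For $\varphi>0$, the stabilizer of $e^{\varphi J_0}$ under congruence is $U(m)$, so $N_\varphi$ is a leaf. For $\varphi=0$ we get $N_0=U(m)\backslash SO(n)=\mathcal J_m$. The map $Y\mapsto\Phi(Y^TJ_0Y)$, again written $\Phi$, is smooth on the whole family and is the identity on $N_0$.

Write the part of $\eta$ that anticommutes with $J_0$ as $\eta_s+\eta_a$, with $\eta_s$ symmetric and $\eta_a$ skew. Define
$$\alpha=\operatorname{tr}(J_0\eta),\qquad b=\operatorname{tr}(J_0\,\eta_a\wedge\eta_a),\qquad \nu=2b-d\alpha .$$
The forms $b$ and $d\alpha$ descend to the quotient by $U(m)$. From $d\eta=\eta\wedge\eta$ we get $d\alpha=\operatorname{tr}(J_0\eta_s\wedge\eta_s)+b$.

Conjugation by $R=e^{\varphi J_0}$ fixes the part of $\eta$ commuting with $J_0$, and multiplies $\eta_s+\eta_a$ on the left by $e^{2\varphi J_0}$. Hence
$$\operatorname{tr}(\eta^T\wedge R\eta R^{-1})=\sin2\varphi\,\operatorname{tr}\big((\eta_s-\eta_a)\wedge J_0(\eta_s+\eta_a)\big)=\sin2\varphi\;\nu .$$
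Equip $N_\varphi$ with
$$\omega_\varphi=\frac{\sin2\varphi}{2\varphi}\,\nu .$$
For $\varphi>0$ this is the symplectic form $\varpi/2\varphi$. On $N_0$ we have $\eta_s=0$, so $\omega_0=b=d\alpha$. This is an invariant symplectic form, and we take it as $\omega_{\mathcal J}$.

Now let $\varphi$ vary in (7). The first two terms in the trace each contribute $d\varphi\wedge\alpha$, so
$$W(Y^Te^{\varphi J_0}Y)=-d\big(\sin2\theta\;\nu+2\theta\,d\alpha\big). \tag{9}$$

**Lemma 9.** *There is a smooth 1-form $\gamma$ on an open neighbourhood $\mathcal O$ of $\mathcal E\cap\{\operatorname{Pf}>0\}$ such that, on $\bigcup_{0<\varphi<\pi/2}N_\varphi$,*
$$\sin2\theta\;\nu+2\theta\,d\alpha=\pi\,\Phi^*\omega_{\mathcal J}+d\gamma. \tag{10}$$

*Proof.* Let $\mathcal O$ be the set of $A$ with $\operatorname{Pf}A>0$ such that $sA+tG(sA)$ is invertible for all $0<s\le1$ and $0\le t\le1$. By (1), invertibility is automatic when $sA\in\mathcal E$, and in particular for small $s$. So $\mathcal O$ is open and contains $\mathcal E\cap\{\operatorname{Pf}>0\}$.

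On $\mathcal O$ define
$$\Theta=-\int_0^1\iota_{\partial_t}W(A+tG)\,dt .$$
The form $W$ is closed, and it vanishes both on skew matrices and on $\mathcal U$. So $\Theta$ is closed.

On the family, $A+tG=Y_t^Te^{(\pi/2-\theta_t)J_0}Y_t$, where $\tan\theta_t=t\tan\theta$ and $Y_t$ is a positive scalar function times $Y$. Such a rescaling changes neither $\alpha$ nor $\nu$. By (9), $\Theta$ therefore pulls back to the left side of (10).

Any cycle in $\mathcal O$ can be scaled close to $0$, and then deformed linearly along the fibres of $\Phi$ into a small multiple of $\mathcal J_m$. Since $H^2(\mathcal J_m;\mathbb R)=\mathbb R[\omega_{\mathcal J}]$, the form $\Theta-c_0\Phi^*\omega_{\mathcal J}$ is exact for some constant $c_0$. Finally, the left side of (10) extends smoothly to $\varphi=0$ and restricts to $\pi\omega_{\mathcal J}$ on $N_0$. Hence $c_0=\pi$. ∎

The closed forms $d\alpha$ and $\Phi^*\omega_{\mathcal J}$ agree on $N_0$, so they are cohomologous on the family. By (10), $[\omega_\varphi]=[\Phi^*\omega_{\mathcal J}]$ is constant. Moser's argument thus gives a smooth vector field lifting $\partial_\varphi$, for $0\le\varphi<\pi/2$, whose flow preserves the forms $\omega_\varphi$.

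It remains to reach the singular space $M$ at $\varphi=\pi/2$.

## 6. The singular end of the family

We introduce coordinates in which the family is $C^{1,1}$ and the Moser vector field is Lipschitz. Here $C^{1,1}$ means $C^1$ with locally Lipschitz derivative.

### 6.1 Coordinates

Let $\mathfrak p$ be the space of symmetric matrices anticommuting with $J_0$. For $\tau\in\mathbb R$ and $Z\in\mathfrak p$, put
$$F=F(\tau,Z)=\big(Z+\sqrt{\tau^2+Z^2}\big)^2=\tau^2+2Z^2+2Z\sqrt{\tau^2+Z^2}.$$

**Lemma 10.**

(a) *$F$ is $C^{1,1}$, and it is smooth off $\Delta=\{\tau=0,\ \det Z=0\}$.*

(b) *For $\tau\ne0$, $F(\tau,\cdot)$ is a diffeomorphism onto the $Sp$-orbit $\tau^2\exp\mathfrak p$. The map $F(0,\cdot)$ is a bijection onto $\{F\succeq0:FJ_0F=0\}$, and $\operatorname{rank}F(0,Z)=\frac12\operatorname{rank}Z$.*

(c) *At $\tau=0$, the kernel of $d_ZF$ is $\{Z'\in\mathfrak p:ZZ'=0\}$.*

*Proof.* We use the Daleckii–Krein formulas [Bh, §V.3]. In an eigenbasis, the first derivative of a matrix function $f$ multiplies entries by the first divided differences of $f$. The second derivative has the second divided differences as coefficients, so in a fixed dimension it is bounded by a constant times $\sup|f''|$.

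(a) The functions $x\sqrt{x^2+\epsilon}$ have second derivatives bounded by $3$. Letting $\epsilon\to0$ shows that $D\mapsto D\sqrt{D^2}$ is $C^{1,1}$ on symmetric matrices. For $D=\begin{pmatrix}Z&\tau\\ \tau&-Z\end{pmatrix}$, its upper left block is $Z\sqrt{\tau^2+Z^2}$. Smoothness off $\Delta$ is clear.

(b) For $\tau\neq0$, write $Z=|\tau|\sinh T$ with $T\in\mathfrak p$. Then $F=\tau^2e^{2T}$.

For $\tau=0$ we have $F=4Z_+^2$, where $Z_+$ is the positive part of $Z$, and $J_0$ exchanges the positive and negative eigenspaces of $Z$. The inverse map is $F\mapsto\frac12(F^{1/2}-J_0F^{1/2}J_0^{-1})$.

(c) The parts of $F(0,Z)$ commuting and anticommuting with $J_0$ are $2Z^2$ and $2Z\sqrt{Z^2}$. The divided differences of $x|x|$ vanish at $(0,0)$ and nowhere else. So the derivative of the second part kills $Z'$ exactly when $ZZ'=0$. In that case the derivative of the first part kills it too. ∎

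For $X\in GL_n^+$ put
$$S=X^T(J_0+F)X,$$
with skew part $A=X^TJ_0X$ and symmetric part $G=X^TFX$. Set $\tan\theta=\tau^2$. For $\tau\neq0$, the substitution
$$Y=(\cos\theta)^{-1/2}e^{T}X$$
gives $S=Y^Te^{\varphi J_0}Y$. We claim that under this substitution
$$\tau^2\alpha=\lambda:=\operatorname{tr}(J_0Z\,dZ)+\operatorname{tr}(J_0F\,dX\,X^{-1}),$$
$$\tau^2b=\beta:=-\tfrac14\operatorname{tr}(A^{-1}G\,A^{-1}dA\wedge A^{-1}dA).$$
For the first identity, use $e^{-T}J_0e^T=J_0e^{2T}$ and
$$\operatorname{tr}(J_0\,d(e^T)e^{-T})=\operatorname{tr}(J_0\sinh T\;d\sinh T).$$
The latter follows on expanding $e^{\pm T}=\cosh T\pm\sinh T$, because $J_0\cosh T$ is skew. No $d\tau$ term appears, since $\operatorname{tr}(J_0Z^2)=0$.

For the second identity, note that $YA^{-1}GY^{-1}=-\tau^2J_0$, and that $YA^{-1}dA\,Y^{-1}$ equals $2\eta_a$ plus a form commuting with $J_0$.

Consequently, for fixed $\tau\ne0$, the pullback $S^*\varpi$ on $GL_n^+\times\mathfrak p$ equals
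$$\varpi_\tau:=2\cos^2\theta\,(2\beta-d\lambda).$$
This formula also makes sense at $\tau=0$, and its coefficients are locally Lipschitz in all variables. By (6) and continuity, for every $\tau$ and every tangent vector $v$ to $GL_n^+\times\mathfrak p$,
$$\varpi_\tau\big(v,(X\xi,0)\big)=\langle S^{-1}dS(v),\ \xi-\sigma\xi\rangle. \tag{11}$$

**Lemma 11.** *For each $\zeta\in\mathfrak{sp}$ and each $\tau$, there is a vector field $w_\zeta=(-\zeta X,Z_\zeta)$ in the kernel of both $dS$ and $\varpi_\tau$.*

*Proof.* For $\tau\ne0$, define $Z_\zeta$ by $d_ZF(Z_\zeta)=\zeta^TF+F\zeta$. Then $dS(w_\zeta)=0$, so $w_\zeta$ lies in the kernel of $\varpi_\tau=S^*\varpi$. Pairing it with $(0,Z')$ gives
$$2\operatorname{tr}(J_0Z_\zeta Z')+\operatorname{tr}\big(J_0\,d_ZF(Z')\,\zeta\big)=0\qquad(Z'\in\mathfrak p).$$
The pairing in the first term is constant and nondegenerate, and $d_ZF$ is continuous. So $Z_\zeta$ extends continuously to $\tau=0$, and both properties persist. ∎

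Suppose $\tau=0$ and $Z$ is invertible. Then $d_ZF$ is injective, with image tangent to the $Sp$-orbit of $F$. So every element of $\mathfrak p$ is some $Z_\zeta$. By (11) and Lemma 11, $\varpi_0=S^*\varpi$ at such points.

### 6.2 The completed family

Let $\mathcal X$ be the set of matrices $X=Qk$, where $Q\succ0$ commutes with $J_0$ and $k\in SO(n)$. By polar decomposition, $X\mapsto A$ is a principal $U(m)$-bundle $\mathcal X\to\{\operatorname{Pf}>0\}$, and $\Phi(A)=k^TJ_0k$. The fibres of $X\mapsto A$ on $GL_n^+$ are the $Sp$-orbits. Hence any tangent vector to $GL_n^+\times\mathfrak p$ at a point of $\mathcal X\times\mathfrak p$ becomes tangent to $\mathcal X\times\mathfrak p$ after adding some $w_\zeta$.

Let $U(m)$ act on $X$ by left multiplication and on $Z$ by conjugation. For $|\tau|<1$ define
$$\mathcal K_\tau=U(m)\backslash\{(X,Z)\in\mathcal X\times\mathfrak p:S\in\mathcal U\},\qquad \mathcal K=\bigcup_\tau\mathcal K_\tau\times\{\tau\}.$$

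By Lemmas 6(a) and 11, the map $S$ on $\mathcal X\times\mathfrak p$ is transverse to $\mathcal U$ for each $\tau$. So $\mathcal K$ is a $C^{1,1}$ manifold, smooth off $\Delta$, and $\tau$ is a submersion on it.

This submersion is proper. Indeed, $A\in\mathcal E$ and $\det A=(1+\tau^4)^{-m}$, so $X$ stays in a compact set. Then $F$ is bounded, and $\operatorname{tr}F\ge2|Z|^2$.

For $\tau\neq0$, the Cartan decomposition $Sp=\exp(\mathfrak p)\,U(m)$ shows that $(X,Z)\mapsto Y$ is a diffeomorphism $\mathcal K_\tau\to N_\varphi$. By (2) and Lemma 10(b), $S$ gives a homeomorphism $\mathcal K_0\to M$. By Lemma 10(c), it restricts to a diffeomorphism $\mathcal K_0\setminus\Delta\to M^\circ$.

The forms $\varpi_\tau$ descend to $\mathcal K_\tau$. For $\tau=0$ this follows by continuity.

**Lemma 12.** *The form $\varpi_0$ is nondegenerate at every point of $\mathcal K_0$.*

*Proof.* Work before dividing by $U(m)$. Let $v$ be in the kernel, and put $u=S^{-1}dS(v)\in\mathfrak n$.

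If $\xi+\sigma\xi\in\mathfrak n$, then $(X\xi,0)+w_\zeta$ is tangent to $\mathcal K_0$ for a suitable $\zeta$. So (11) gives $2\langle u,\xi\rangle=0$. By Lemma 6(b), $u=0$.

In particular $dA(v)=0$. Modulo the $U(m)$-directions, we may therefore assume $v=(0,Z')$ with $d_ZF(Z')=0$. By Lemma 10(c), the vector $(0,J_0Z')$ is also tangent to $\mathcal K_0$. Then
$$0=\varpi_0\big((0,Z'),(0,J_0Z')\big)=-4|Z'|^2,$$
so $v=0$. ∎

### 6.3 Proof of Proposition 8

On $\mathcal X$ put $\alpha_0=\operatorname{tr}(J_0\,dk\,k^{-1})$, so that $d\alpha_0=\Phi^*\omega_{\mathcal J}$. The form $\alpha-\alpha_0$ descends to the quotient by $U(m)$. The form $\theta\alpha=(\theta/\tau^2)\lambda$ extends across $\tau=0$ with $C^{1,1}$ coefficients. Hence
$$\Omega=d\alpha_0+d\left(\frac{\gamma-2\theta(\alpha-\alpha_0)}{2\varphi}\right)$$
is a locally Lipschitz 2-form on $\mathcal K$, and it is smooth and closed off $\Delta$. By (10), its restriction to $\mathcal K_\tau$ is $\varpi_\tau/2\varphi$ for $\tau\ne0$. By continuity the same holds for $\tau=0$.

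All these restrictions are nondegenerate. So there is a unique vector field $V$ on $\mathcal K$ with
$$d\tau(V)=1,\qquad \iota_V\Omega=0,$$
and it is locally Lipschitz. By Picard–Lindelöf and properness, its flow gives homeomorphisms $\mathcal K_0\to\mathcal K_\tau$.

A trajectory starting in $\mathcal K_0\setminus\Delta$ never meets $\Delta$, because $\Delta\subset\{\tau=0\}$. Near such a trajectory the flow is smooth, and it preserves $\Omega$ by Cartan's formula. Composing with the Moser flow of §5 proves Proposition 8. ∎

Together with Lemmas 4 and 7, this completes the proof of Theorem 3.

It also gives a homeomorphism satisfying part 1 of Theorem 2, because an invariant symplectic form on $\mathbb{CP}^3$ is a multiple of $\omega_{FS}$. If the constant is negative, compose with complex conjugation, which preserves $\kappa_0$.

## 7. Matching the two decompositions

Let $m=3$. We modify the flow so that parts 2 and 3 of Theorem 2 also hold.

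Put $N_{\pi/2}=\mathcal K_0$ and $\omega_{\pi/2}=\varpi_0/\pi$. Let $\mathcal N=\bigcup_{0\le\varphi\le\pi/2}N_\varphi$ be the resulting compact family. Use a parameter $t$ on the base that is smoothly equivalent to $\tau\ge0$ near $\varphi=\pi/2$ and to $\varphi$ elsewhere.

Call a lift $V$ of $\partial_t$ *admissible* if it is locally Lipschitz and, off $\Delta$, it is smooth and its flow preserves the forms $\omega_\varphi$. An admissible field exists: patch the fields of §§5–6 by a partition of unity in $t$. Every admissible field yields a homeomorphism as in part 1. Admissibility is preserved if we add the fibrewise Hamiltonian field of a smooth function with compact support off $\Delta$.

### The function to be preserved

Let $I=\{1,2,3\}$. Define $h\in[0,\pi/2]$ by $\det G_I=\cos^2h$, and put
$$r=h/\varphi,\qquad \mu=(A_{12},A_{13},A_{23})/\sin\varphi .$$
The components of $\mu$ are entries of $Y^TJ_0Y$, so they extend smoothly to $\varphi=0$. Expanding $\det G_I$ gives
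$$r^2=\Big(\frac{h}{\sin h}\Big)^2\Big(\frac{\sin\varphi}{\varphi}\Big)^2\big(|\mu|^2-2\mu_1\mu_2\mu_3\sin\varphi\big). \tag{12}$$
Thus $r$ is continuous on $\mathcal N$. On $\{r<1\}$ we have $G_I\succ0$, so this set misses $\Delta$ and $r^2$ is smooth on it. By (3) and (5),
$$\kappa=-\cos\pi r\ \text{ on }N_{\pi/2},\qquad r^2=\tfrac12(1+\kappa_0)\ \text{ on }N_0. \tag{13}$$

**Lemma 13.**

(a) *On $\{0<r<1\}$, the fibrewise Hamiltonian field $\operatorname{ham}(2r)$ has no zeros, and its flow is $2\pi$-periodic.*

(b) *The set $L=\{r=0\}=\{\mu=0\}$ is a regular level of $\mu$ in each fibre. It is a smooth family of Lagrangian submanifolds $L_\varphi\cong\mathbb{RP}^3$.*

*Proof.* First let $\varphi>0$ and $r<1$. Since $G_I\succ0$, we can write $S_I=y^Te^{hK}y$, where $K\in\mathfrak{so}(3)$ generates unit-speed rotation in a plane. Put $\zeta=y^{-1}Ky$. Then $\zeta^TS_I+S_I\zeta=0$, so (8) applies.

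We claim that $v_\zeta\ne0$. Otherwise $\zeta$ commutes with $S^{-T}S$, which then preserves the plane $\operatorname{im}\zeta$. On this plane the bilinear form $S$ is congruent to $e^{hK}$, so $S^{-T}S$ has eigenvalues $e^{\pm2ih}$ there. But on $N_\varphi$ its only eigenvalues are $e^{\pm2i\varphi}$; by continuity this includes $\varphi=\pi/2$. This contradicts $0\le h<\varphi\le\pi/2$.

(a) Suppose $h>0$. Then $y$ can be chosen smoothly near the given point, and
$$S_I^{-1}\delta S_I=\zeta\,\delta h+\xi+S_I^{-1}\xi^TS_I,\qquad \xi=y^{-1}\delta y .$$
The last two terms together are orthogonal to $\zeta$, and $\operatorname{tr}\zeta^2=-2$. So (8) gives $\varpi(\cdot,v_\zeta)=-4\,dh$. For $\omega_\varphi$ this says $\operatorname{ham}(2r)=-v_\zeta$.

The integral curves of $v_\zeta$ are $s\mapsto e^{s\zeta^T}Se^{s\zeta}$, and these are $2\pi$-periodic. At $\varphi=0$, periodicity follows by continuity. There are no zeros at $\varphi=0$ by (13) and the description of the critical sets of $\kappa_0$.

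(b) Suppose $h=0$ and $\varphi>0$. Then $S_I=1$, and the claim above shows that $v_\zeta\neq0$ for every nonzero $\zeta\in\mathfrak{so}(3)$. By (8), the $v_\zeta$ are the Hamiltonian vectors of the linear combinations of the $\mu_i$. So $d\mu$ has rank three. The $v_\zeta$ also annihilate $\mu$, so $L_\varphi$ is Lagrangian.

For $\varphi=0$, the same conclusions follow from (5), and $L_0=\mathbb{RP}^3$. Ehresmann's theorem now gives $L_\varphi\cong\mathbb{RP}^3$ for all $\varphi$. ∎

### Proof of Theorem 2

Start with an admissible field $V$.

*Step 1: make $V$ tangent to $L$.* Choose a lift $V_L$ of $\partial_t$ along $L$ that is tangent to $L$. Because the $L_\varphi$ are Lagrangian, the 1-form $\omega_\varphi(\cdot,V_L-V)$ is closed on $L_\varphi$. It is exact, since $H^1(\mathbb{RP}^3;\mathbb R)=0$.

Choose primitives smoothly in $t$, and extend them to a function with compact support in $\{r<1\}$. After adding its Hamiltonian field, $V$ is tangent to $L$.

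Now $V\mu=O(|\mu|)$ near $L$. By (12), the function $w=V(r)$ therefore satisfies $w=O(r)$ near $L$.

*Step 2: $w$ has average zero.* Let $\mathrm{fl}_s$ be the flow of $\operatorname{ham}(2r)$ on $\{0<r<1\}$, and let $\bar w$ be the average of $w$ over its orbits. Admissibility gives $[V,\operatorname{ham}(2r)]=\operatorname{ham}(2w)$. Hence
$$0=\mathrm{fl}_{2\pi}^*V-V=-\int_0^{2\pi}\mathrm{fl}_s^*\operatorname{ham}(2w)\,ds=-4\pi\operatorname{ham}(\bar w).$$
So $\bar w$ is locally constant on each fibre.

The function $r$ has no critical points in $\{0<r<1\}\cap N_\varphi$, so every component of this set accumulates on $L_\varphi$. Since $\bar w=O(r)$ there, $\bar w=0$.

*Step 3: make $V$ preserve $r$.* Put
$$f=\frac1{2\pi}\int_0^{2\pi}s\,(w\circ\mathrm{fl}_s)\,ds .$$
Integration by parts gives $\operatorname{ham}(2r)f=w-\bar w=w$. Equivalently, $\operatorname{ham}(2f)\,r=-w$.

Choose $0<\epsilon<\frac12$ with $\cos\pi\epsilon>c$. Choose a smooth function $\psi$ with compact support in $(0,1)$ and equal to $1$ on $[\epsilon,1-\epsilon]$. The field
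$$V'=V+\operatorname{ham}\big(2\psi(r)f\big)$$
is admissible and tangent to $L$, and $V'(r)=(1-\psi(r))\,w$.

Its flow therefore preserves $L$. It also preserves each level set of $r$ with value in $[\epsilon,1-\epsilon]$, and the two sides of each such level set. Let
$$\Psi:\chi_2=N_{\pi/2}\longrightarrow N_0=\mathbb{CP}^3$$
be the resulting homeomorphism, composed with complex conjugation if necessary. Part 1 holds by admissibility. Parts 2 and 3 follow from (13), since $r=\frac12$ corresponds to $\kappa=0$ and to $\kappa_0=-\frac12$. ∎
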